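# A short proof of Rojas's compensator theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas determined the behaviour at infinity of $\int_0^{\pi/2}f_\mu(x\sin\theta)\,d\theta$, uniformly in $\mu$, when the growth exponent of $f_\mu$ crosses a negative odd integer. We give a half-page proof. After the kernel is expanded by the binomial theorem, one term gives the Roussarie–Écalle compensator and a single estimate bounds all the others. We then derive the remaining theorems of his paper, including both applications to critical periods, and remove an exceptional parameter from one of them.

## 1. The theorem and its previous proof

The parameter $\mu$ ranges over a neighbourhood of $\hat\mu\in\mathbb R^d$, which we shrink when necessary. Unless stated otherwise, limits and the symbol $o(\cdot)$ refer to the joint limit $(x,\mu)\to(+\infty,\hat\mu)$.

A family $f_\mu$ of functions on $[0,\infty)$ is *continuous* if $(x,\mu)\mapsto f_\mu(x)$ is continuous. We write $f_\mu\sim a(\mu)x^{\alpha(\mu)}$ if the family is continuous and $x^{-\alpha(\mu)}f_\mu(x)\to a(\hat\mu)\ne0$. The definition in [R1] also asks for a limit at each fixed $\mu$, which we do not need. Put

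$$
\mathscr F[f](x)=\int_0^{\pi/2}f(x\sin\theta)\,d\theta=\int_0^x\frac{f(t)\,dt}{\sqrt{x^2-t^2}},\qquad
M_i[f]=\int_0^\infty t^{2i-2}f(t)\,dt,
$$

$$
\omega(x,\beta)=\int_1^x t^\beta\,dt,\qquad
\Omega(x,\beta)=\frac{\sqrt\pi\,\Gamma\left(\frac{3+\beta}2\right)}{\Gamma\left(1+\frac\beta2\right)}\,\omega(x,\beta),\qquad
b_m(\alpha)=\prod_{i=1}^m\frac{\alpha+2i}{\alpha+2i-1}.
$$

The function $\omega$ is the Roussarie–Écalle compensator. The main theorem of [R1], on which its other five lettered theorems rest, is the following.

**Theorem 1** (Rojas [R1, Theorem C]). *Let $f_\mu\sim a(\mu)x^{\alpha(\mu)}$ be a continuous family of analytic functions on $[0,\infty)$, with $\alpha(\hat\mu)=-2m-1$ for an integer $m\ge0$. If $M_1[f_\mu]\equiv\dots\equiv M_m[f_\mu]\equiv0$, then*

$$
\frac{x^{2m+1}\mathscr F[f_\mu](x)}{\Omega(x,\alpha(\mu)+2m)}\longrightarrow a(\hat\mu)\,b_m(\alpha(\hat\mu)).
$$

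**Previous work.** Mañosas, Rojas and Villadelprat [MRV1, MRV2] treated non-resonant exponents, and the exponent $-1$ without parameters. The proof of Theorem 1 in [R1] has three parts.

1. It reduces to $m=0$ through a recursively defined sequence of integral transforms, using two results from [MRV1].
2. It evaluates a truncated integral of $\sin^\alpha\theta$ as a Gauss hypergeometric function. It expands this with a connection formula and Euler's transformation, treating $\alpha=-1$ separately.
3. It compares $f_\mu$ with this model, using lemmas on $\Omega$ and the Gamma function.

The sequel [R2] restates the theorem for continuous functions, quoting [R1]. I know of no other proof. Marín and Villadelprat [MV] later obtained much more general results on the application to Loud's centers, through their theory of the Dulac time of a saddle.

**What is new.** Section 2 is a complete proof of Theorem 1 that uses only the binomial series and integrals of powers. It treats all $m$ at once and does not separate the resonant parameters from the others. It also gives a formula that holds without vanishing moments, analyticity or $a(\hat\mu)\neq0$.

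Expanding a kernel so that moments appear as coefficients is a classical idea; see [MW, W]. The observation here is that all terms but one have a summable bound that is uniform across the resonance.

Sections 3 and 4 are not needed for Theorem 1. They derive Theorems D, E, F and A, B of [R1], again without quoting results from the papers above.

## 2. The proof

Write

$$
(1-s^2)^{-1/2}=\sum_{j\ge0}c_js^{2j},\qquad c_j=\prod_{k=1}^j\frac{2k-1}{2k}>0 .
$$

Integrating over $(0,1)$ gives $\sum c_j/(2j+1)=\pi/2$. Hence $K_m:=\sum_{j\ne m}c_j/|j-m|$ is finite.

**Lemma 2.** *Let $f$ be continuous on $[0,\infty)$, and suppose that $|t^{2m}f(t)|\le Ct^{\varepsilon-1}$ for all $t>0$, where $|\varepsilon|\le1$. Then for all $x>0$,*

$$
\Bigl|\,x^{2m+1}\mathscr F[f](x)-\sum_{j<m}c_jM_{j+1}[f]\,x^{2(m-j)}-c_m\int_0^xt^{2m}f(t)\,dt\,\Bigr|\le CK_mx^\varepsilon .
$$

*Proof.* Since $c_j>0$ and $f$ is bounded on $[0,x]$, we may integrate term by term:

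$$
x^{2m+1}\mathscr F[f](x)=\sum_{j\ge0}c_j\,x^{2(m-j)}\int_0^xt^{2j}f(t)\,dt .
$$

For $j<m$ write $\int_0^x t^{2j}f=M_{j+1}[f]-\int_x^\infty t^{2j}f$. The error is then a sum over $j\neq m$, with integrals over $I_j=(x,\infty)$ if $j<m$ and over $I_j=(0,x)$ if $j>m$. In both cases

$$
x^{2(m-j)}\int_{I_j}t^{2j}|f(t)|\,dt\le\frac{Cx^\varepsilon}{|2(j-m)+\varepsilon|}\le\frac{Cx^\varepsilon}{|j-m|}.
$$

Multiply by $c_j$ and sum. ∎

**Theorem 3.** *Let $f_\mu$ be a continuous family on $[0,\infty)$ and let $m\ge0$ be an integer. Suppose that $\varepsilon=\varepsilon(\mu)\to0$ and $x^{2m+1-\varepsilon}f_\mu(x)\to a\in\mathbb R$. Then, with $\omega=\int_1^xt^{\varepsilon-1}dt$,*

$$
x^{2m+1}\mathscr F[f_\mu](x)=\sum_{j<m}c_jM_{j+1}[f_\mu]\,x^{2(m-j)}+\bigl(c_ma+o(1)\bigr)\,\omega .
$$

*Proof.* For each $R>1$ we have $\liminf\omega\ge\lim\int_1^Rt^{\varepsilon-1}dt=\log R$. Thus $\omega\to\infty$, and so

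$$
x^\varepsilon=1+\varepsilon\omega=o(\omega).
$$

The function $t^{2m+1-\varepsilon}f_\mu(t)$ is bounded on $(0,\infty)$, uniformly for $\mu$ near $\hat\mu$. This holds for large $t$ by hypothesis, and for the remaining $t$ by continuity, since the exponent is positive. So Lemma 2 applies with a fixed $C$, and its error is $o(\omega)$.

Given $\eta>0$, choose $R>1$ and a neighbourhood of $\hat\mu$ on which $|t^{2m}f_\mu(t)-at^{\varepsilon-1}|\le\eta t^{\varepsilon-1}$ for $t\ge R$. For $x\geq R$, integration gives

$$
\Bigl|\int_0^xt^{2m}f_\mu(t)\,dt-a\omega\Bigr|\le C_R+\eta\omega ,
$$

with $C_R$ independent of $x$ and $\mu$. Since $\omega\to\infty$ and $\eta$ is arbitrary, the integral equals $(a+o(1))\omega$. ∎

**Proof of Theorem 1.** It remains to match the notation.

First, $\alpha$ is automatically continuous at $\hat\mu$. Indeed, $\bigl|\alpha(\mu)\log x-\log|f_\mu(x)|\bigr|\le C$ near $(+\infty,\hat\mu)$. Fixing $x$ gives $\limsup_{\mu\to\hat\mu}|\alpha(\mu)-\alpha(\hat\mu)|\le2C/\log x$, and $x$ can be arbitrarily large.

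Now apply Theorem 3 with $\varepsilon=\alpha(\mu)+2m+1$. The moments vanish, $\Omega/\omega\to\sqrt\pi\,\Gamma(1)/\Gamma(\tfrac12)=1$, and the substitution $k=m+1-i$ gives $b_m(-2m-1)=c_m$. ∎

## 3. The general bounds on criticality

Identities (1), (2) and (3) below come from [MRV2]. We include their short proofs.

### Wronskians

Let $\nu_1,\dots,\nu_n$ be continuous functions of $\mu$, where $n\geq 0$, and let $\Theta=x\,d/dx$. Writing $\operatorname{Wr}$ for the Wronskian, define

$$
\mathscr Lf=x^{-\sum_i(\nu_i-i)}\operatorname{Wr}[x^{\nu_1},\dots,x^{\nu_n},f].
$$

Replacing $d/dx$ by $\Theta$ multiplies the Wronskian by $x^{n(n+1)/2}$. Vandermonde's formula then gives

$$
\mathscr L=\prod_{i<j}(\nu_j-\nu_i)\,\prod_i(\Theta-\nu_i). \tag{1}
$$

Differentiation under the integral sign shows that $\Theta$, and hence $\mathscr L$, commutes with $\mathscr F$. Applying Theorem 1 to $\mathscr Lf_\mu$ gives the following.

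**Corollary 4** ([R1, Theorem D]). *Let $f_\mu$ be analytic on $[0,\infty)$, with $\mathscr Lf_\mu\sim a(\mu)x^{\alpha(\mu)}$ and $\alpha(\hat\mu)=-2m-1$. If $M_i[\mathscr Lf_\mu]\equiv0$ for $1\le i\le m$, then*

$$
\frac{x^{2m+1}\mathscr L\mathscr F[f_\mu](x)}{\Omega(x,\alpha(\mu)+2m)}\longrightarrow a(\hat\mu)\,b_m(\alpha(\hat\mu)).
$$

In particular, $\mathscr L\mathscr F[f_\mu]$ has no zeros on a half-line independent of $\mu$. Since $(\Theta-\nu)f=x^{\nu+1}(x^{-\nu}f)'$, Rolle's theorem shows that $\mathscr F[f_\mu]$ has at most $n$ zeros there, counted with multiplicity.

### Period functions

Let $\ddot u+V_\mu'(u)=0$ be an analytic system with a nondegenerate center at $u=0$, and let $V_\mu(0)=0$. Let $T_\mu(h)$ be the period at energy $h\in(0,h_0(\mu))$, and let $\Pi_\mu\subset\mathbb{RP}^2$ be the outer boundary of the period annulus.

The zeros of $T_\mu'$ give the *critical orbits*. The *criticality* $\operatorname{Crit}(\hat\mu)$ is the least $n$ such that, for all $\mu$ close enough to $\hat\mu$, at most $n$ critical orbits lie within some fixed Hausdorff distance of $\Pi_{\hat\mu}$.

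We assume hypothesis (H) of [R1]:

- All derivatives $V_\mu^{(k)}(u)$ are jointly continuous.
- The energy $h_0$ and the two endpoints of the projection of the annulus on the $u$-axis are each continuous in $\mu$ or identically infinite.

Fix $h_1<h_2<h_0(\hat\mu)$. For $\mu$ near $\hat\mu$, the orbits of energy at most $h_1$ lie inside the orbit of energy $h_2$ of the system at $\hat\mu$. They therefore stay away from $\Pi_{\hat\mu}$. So, to bound the criticality, it suffices to bound uniformly the number of zeros of $T'_\mu$ near $h_0$.

Put $g(u)=\operatorname{sgn}(u)\sqrt{V_\mu(u)}$. The orbit of energy $y^2$ has width $W(y)=g^{-1}(y)-g^{-1}(-y)$. Substituting $g(u)=y\sin\theta$ in the period integral gives $T_\mu(y^2)=\sqrt2\,\mathscr F[W'](y)$. Applying $y\,d/dy$, we get

$$
\sqrt2\,y^2T_\mu'(y^2)=\mathscr F[f_\mu](y),\qquad f_\mu(y):=yW''(y). \tag{2}
$$

Since $g(u)=u\bigl(\int_0^1(1-t)V_\mu''(tu)\,dt\bigr)^{1/2}$ and $g'>0$, hypothesis (H) makes $f_\mu$ and all its derivatives jointly continuous.

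When $h_0<\infty$, we put $\tilde f_\mu(z)=f_\mu(z\sqrt{h_0})$ and send $z=1$ to infinity by $x=z/\sqrt{1-z^2}$. For a function $f$ on $[0,1)$, and with $\psi_i(z)=x^{\nu_i}/(1-z^2)$, define

$$
\mathscr Bf(x)=(1-z^2)f(z),\qquad N_i[f]=\int_0^1\frac{x^{2i-2}f(z)}{\sqrt{1-z^2}}\,dz,
$$

$$
\mathscr Df=\bigl(z(1-z^2)\bigr)^{n(n+1)/2}\,\frac{\operatorname{Wr}[\psi_1,\dots,\psi_n,f]}{\psi_1\cdots\psi_n}.
$$

Then

$$
N_i=M_i\circ\mathscr B,\qquad \mathscr B\mathscr D=\mathscr L\mathscr B,\qquad \mathscr F[f](z)=\sqrt{1+x^2}\,\mathscr F[\mathscr Bf](x). \tag{3}
$$

The first identity follows from $dz=(1-z^2)^{3/2}dx$. For the second, use $\Theta=z(1-z^2)\,d/dz$ and remove the common factor $(1-z^2)^{-1}$ from the functions in the Wronskian. For the third, substitute $\zeta=t/\sqrt{1+t^2}$ in $\int_0^zf(\zeta)(z^2-\zeta^2)^{-1/2}d\zeta$, noting that

$$
z^2-\zeta^2=\frac{x^2-t^2}{(1+x^2)(1+t^2)}.
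$$

**Corollary 5** ([R1, Theorems E and F]). *Assume (H). Then $\operatorname{Crit}(\hat\mu)\le n$ if either of the following holds for some integer $m\ge0$.*

1. *$h_0\equiv\infty$, $\mathscr Lf_\mu\sim a(\mu)x^{\xi(\mu)}$ with $\xi(\hat\mu)=-2m-1$, and $M_i[\mathscr Lf_\mu]\equiv0$ for $1\le i\le m$.*
2. *$h_0<\infty$, the function $(1-z)^{\xi(\mu)}\mathscr D\tilde f_\mu(z)$ has a finite nonzero limit as $(z,\mu)\to(1,\hat\mu)$ with $\xi(\hat\mu)=\frac12-m$, and $N_i[\mathscr D\tilde f_\mu]\equiv0$ for $1\le i\le m$.*

*Proof.* Case 1 follows from (2), Corollary 4 and the zero count after it. In case 2 we have $2x^2(1-z)\to1$. By (3), the family $\mathscr B\tilde f_\mu$ then satisfies the hypotheses of Corollary 4 with $\alpha=2\xi-2$. By (2) and (3), the positive zeros of $\mathscr F[\mathscr B\tilde f_\mu]$ correspond to those of $T'_\mu$. ∎

In case 2 the sign of $\xi$ is the one used in the proof and applications of [R1, Theorem F]. The displayed hypothesis in the arXiv version has a sign misprint.

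## 4. The two applications

Consider the power family and Loud's family:

$$
\dot X=-Y,\quad \dot Y=(1+X)^p-(1+X)^q,\qquad \mu=(q,p),\ p>q; \tag{P}
$$

$$
\dot X=-Y+XY,\quad \dot Y=X+DX^2+FY^2,\qquad \mu=(D,F). \tag{L}
$$

**Theorem 6.**

1. *For (P), $\operatorname{Crit}(-\frac13,p)=0$ for every $p>-\frac13$.*
2. *For (P), $\operatorname{Crit}(0,p)=1$ for every $p>0$ with $p\ne1$.*
3. *For (L), $\operatorname{Crit}(D,2)=1$ for every $D\in(-2,0)\setminus\{-\frac12\}$.*

These are Theorems A and B of [R1], except that part 1 now includes the value $p\approx1.15685$, which is excluded in [R1] and [R2]. One computation handles both families, and no computer algebra is needed.

*Proof.* **Step 1: a common form.** For (P) put $u=1+X$. For (L) put $(u,v)=(1-X)^{-F}(1/F,\,Y)$, as in [R1] up to a translation. This gives $\dot u=-v$ and $\dot v=(1-X)^{-F}X(1+DX)$.

Both families are now potential systems. Up to a translation of $u$, which does not affect $W$, they are in the setting of Section 3. With $U=h_0-V_\mu$, integration gives

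$$
u=Cr^{\lambda/\kappa},\qquad U=r^{1/\kappa}Q(r),
$$

where the data are as follows.

| | $r$ | $C$ | $\lambda$ | $\kappa$ | $Q(r)$ |
|---|---|---|---|---|---|
| (P) | $(1+X)^{p-q}$ | $1$ | $\frac1{q+1}$ | $\frac{p-q}{q+1}$ | $\frac1{q+1}-\frac r{p+1}$ |
| (L) | $(1-X)^{-1}$ | $\frac1F$ | $\frac F{2F-2}$ | $\frac1{2F-2}$ | $\frac{-D}{2F-2}+\frac{1+2D}{2F-1}r-\frac{1+D}{2F}r^2$ |

Near the parameters in the theorem, $\kappa>0$, $Q(0)>0$ and $Q'(0)\ne0$. Moreover, $Q$ has a first positive zero $r_1$, this zero is simple, and the center $r=1$ is the only critical point of $U$ in $(0,r_1]$.

These last claims are clear for (P). For (L) at $F=2$, the polynomial $Q$ has discriminant $(2+D)(1-D)/18>0$ and a negative coefficient. So $r_1$ exists and is simple, and this persists for nearby parameters. Also

$$
dU/dr=r^{2F-3}(1-r)\bigl((1+D)r-D\bigr).
$$

The last factor is positive on $[0,1]$, so $r_1>1$. It is positive at $r_1$ because $dU/dr<0$ there, and hence it is positive on $[0,r_1]$.

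Thus in both families the annulus projects onto $0<r<r_1$, and (H) holds.

**Step 2: the expansion.** Let $w(s)$ be the width of the orbit of energy $h_0-s$. Its turning points solve $U=s$. The right one, $w_+(s)$, is analytic in $(s,\mu)$ near $(0,\hat\mu)$. At the left one, $s^\kappa=rQ(r)^\kappa$ and $u=Cs^\lambda Q(r)^{-\lambda}$. Inverting the first relation gives

$$
w(s)=w_+(s)-s^\lambda\Phi(s^\kappa),\qquad \Phi(0)>0,\quad\Phi'(0)\ne0,
$$

with $\Phi$ jointly analytic in its argument and $\mu$.

Let $\varphi_\mu=\mathscr B\tilde f_\mu$. By (2) and (3), we must count the large zeros of $\mathscr F[\varphi_\mu]$. Put $s=h_0/(1+x^2)$ and $\nu=2-2\lambda$. Since $W(y)=w(h_0-y^2)$,

$$
\varphi_\mu(x)=\frac{s\sqrt{h_0-s}}{h_0}\bigl(4(h_0-s)w''(s)-2w'(s)\bigr)=x^\nu A(x^{-2\kappa},x^{-2})+x^{-2}B(x^{-2}). \tag{4}
$$

Here $A$ and $B$ are analytic near the origin, jointly with $\mu$, and

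$$
k_0:=A(0,0)=4\lambda(1-\lambda)h_0^{\lambda-1/2}\Phi(0),
$$

$$
k_1:=\partial_1A(0,0)=4(\lambda+\kappa)(1-\lambda-\kappa)h_0^{\lambda+\kappa-1/2}\Phi'(0).
$$

Hats will denote values at $\hat\mu$. In part 1 we have $\hat\lambda=\frac32$, so $\varphi_\mu\sim k_0x^\nu$ with $\hat\nu=-1$. By Theorem 1, $\mathscr F[\varphi_\mu](x)\ne0$ near $(+\infty,\hat\mu)$. This proves part 1.

In parts 2 and 3 we have $\hat\lambda=1$, so $\hat\nu=\hat k_0=0$ and $\hat k_1\neq0$. We shall also use the following non-resonant limit, valid for any continuous family:

$$
f_\mu\sim a x^{\alpha},\ \ \hat\alpha>-1\quad\Longrightarrow\quad x^{-\alpha}\mathscr F[f_\mu](x)\to \hat a\int_0^{\pi/2}\sin^{\hat\alpha}\theta\,d\theta. \tag{5}
$$

This is dominated convergence. The bound $f_\mu(t)=O((1+t)^\alpha)$ gives $x^{-\alpha}f_\mu(x\sin\theta)=O(\sin^{-\gamma}\theta)$ for $x\ge1$, where $\gamma\in(0,1)$ is fixed and $\gamma>-\hat\alpha$.

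**Step 3: the upper bound.** By (4),

$$
\chi_\mu:=(\Theta-\nu)\varphi_\mu=\bigl(-2\hat\kappa\hat k_1+o(1)\bigr)x^{\nu-2\kappa}+O(x^{-3/2}).
$$

By Rolle's theorem, it suffices to show that $\mathscr F[\chi_\mu]=(\Theta-\nu)\mathscr F[\varphi_\mu]$ does not vanish near $(+\infty,\hat\mu)$.

If $\hat\kappa=\frac12$, this is Theorem 1 with $m=0$. That covers part 3 and the value $p=\frac12$ in part 2.

For the other values of $p$, [R1] quotes [MRV2]; here is a direct argument. If $\hat\kappa=p<\frac12$, use (5). If $p>\frac12$, then $\chi_\mu(t)=O((1+t)^{-1-\delta})$ uniformly, for some $\delta\in(0,\frac12)$. Lemma 2 with $m=0$ and $\varepsilon=-\delta$, followed by dominated convergence, gives

$$
x\mathscr F[\chi_\mu](x)\to\int_0^\infty t\varphi'_{\hat\mu}(t)\,dt=-J,\qquad J:=\int_0^\infty\varphi_{\hat\mu}(t)\,dt .
$$

The boundary term at infinity vanishes because $\hat k_0=0$ and $p>\frac12$. It remains to show that $J\ne0$.

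At $\hat\mu$ we have $U=u-u^{p+1}/(p+1)$, $h_0=p/(p+1)$, and $0<u<u_1$ with $u_1^p=p+1$. Put $G=g/g'=2V/V'$, which is analytic at the center. By (3) and the substitution $y=g(u)$,

$$
J=\int_{-\sqrt{h_0}}^{\sqrt{h_0}}\frac{y\,(g^{-1})''(y)}{\sqrt{h_0-y^2}}\,dy=\int_0^{u_1}\frac{G'-1}{\sqrt U}\,du .
$$

Direct differentiation gives

$$
\Bigl(\frac G{\sqrt U}\Bigr)'=\frac{G'-1}{\sqrt U}+\frac{h_0}{U^{3/2}},\qquad
\Bigl(\frac{u^p-p}{\sqrt U}\Bigr)'=\frac{(p-1)u^{p-1}}{2\sqrt U}+\frac p{2U^{3/2}} .
$$

Subtract $\frac2{p+1}$ times the second identity from the first, so that the terms in $U^{-3/2}$ cancel, and integrate. There are no boundary terms, because $G-\frac2{p+1}(u^p-p)$ is $O(u+u^p)$ at $0$ and $O(u_1-u)$ at $u_1$. Hence

$$
J=\frac{p-1}{p+1}\int_0^{u_1}\frac{u^{p-1}}{\sqrt U}\,du\ne0 .
$$

Thus $\operatorname{Crit}(\hat\mu)\le1$ in parts 2 and 3.

**Step 4: the lower bound.** By Step 3, $\mathscr F[\varphi_{\hat\mu}]$ has a constant sign $\sigma=\pm1$ near infinity. Fix a large $x_0$. The coefficient $k_0$ has the sign of $1-\lambda$, so it takes both signs in every neighbourhood of $\hat\mu$. We can therefore choose $\mu$ arbitrarily close to $\hat\mu$ with

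$$
\sigma\,\mathscr F[\varphi_\mu](x_0)>0\quad\text{and}\quad\sigma k_0(\mu)<0.
$$

By (4) and (5), applied with this $\mu$ fixed, $\sigma\mathscr F[\varphi_\mu]$ is eventually negative. So it vanishes somewhere beyond $x_0$.

As $x_0\to\infty$ and $\mu\to\hat\mu$, the resulting critical orbits eventually surround any given periodic orbit of the system at $\hat\mu$. They also lie inside $\Pi_\mu$, which varies continuously: it is the oval $Y^2=2U$ for (P), and a branch of a hyperbola together with an arc at infinity for (L). Hence these orbits tend to $\Pi_{\hat\mu}$, and $\operatorname{Crit}(\hat\mu)\ge1$. ∎
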